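\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\NE}{\mathit{NE}}
\newcommand{\CE}{\mathit{CE}}
\newcommand{\CCE}{\mathit{CCE}}
\newcommand{\CEc}{\mathit{CE}_{\mathrm{comp}}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Axioms for Correlated Equilibrium Without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
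\citet{Brandl26} characterized correlated equilibrium as the only total, continuous, and convex-valued solution concept that satisfies consistency, consequentialism, and rationality. We determine what these axioms imply without continuity. They confine a solution concept to the range between correlated equilibrium and a refinement that we call componentwise correlated equilibrium, and both bounds are attained. Hence, continuity is redundant for two players. For three or more players, it can be weakened to closed-valuedness, but it cannot be dropped. In the parallel characterization of coarse correlated equilibrium, it is redundant for any number of players.
\end{abstract}

\section{Introduction}

A mediator who sends correlated recommendations can induce play that independent randomization cannot. Which recommendation schemes should a theory of play admit? \citet{Brandl26} approaches this question through axioms on solution concepts, that is, on maps from finite games to sets of distributions over action profiles.

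Three of his axioms have a direct behavioral reading. \emph{Consistency} says that a scheme that is admitted in two games is admitted in their mixtures. \emph{Consequentialism} says that duplicating an action is immaterial if the duplicates carry the same information. \emph{Rationality} says that strictly dominated actions are not recommended. He also requires the set of admitted schemes to be nonempty and convex, and to depend upper hemi-continuously on payoffs. Only correlated equilibrium meets all of these requirements.

Continuity is the one topological condition on this list. It is absent from the corresponding characterization of Nash equilibrium \citep{BB24}, and Brandl leaves open whether it is needed. The answer turns out to depend on the number of players.

Consider a player who has received a recommendation, and the action profiles of her opponents that she then deems possible. Link two of these profiles if they differ in the action of a single opponent. In a \emph{componentwise correlated equilibrium}, she would still want to obey after learning which connected component has been drawn. Our main result (Theorem~\ref{thm:main}) is that, without continuity, the axioms have a smallest and a largest solution: componentwise correlated equilibrium and correlated equilibrium.

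With a single opponent, there is only one component, so the two coincide and continuity is redundant. With two or more opponents, a continuum of solution concepts satisfies the axioms. Uniqueness returns as soon as the set selected in each single game is closed (Corollary~\ref{cor:main}). No condition on limits of games is needed.

Our second result (Theorem~\ref{thm:cce}) removes continuity from Brandl's characterization of coarse correlated equilibrium, for any number of players. Two examples in Section~\ref{sec:discussion} answer his remaining questions on the independence of the axioms, which concern convex-valuedness.

\section{Related Work}

Correlated equilibrium is due to \citet{Aumann74,Aumann87}, and coarse correlated equilibrium to \citet{MV78}. The closest work is \citet{Brandl26}, whose model and axioms we adopt and whose two theorems we strengthen. His proofs use continuity to obtain non-strict pure equilibria, the equilibrium of matching pennies, irrational probabilities, and beliefs with disconnected support. We show that the first three can be obtained without it and that the fourth cannot. Several devices come from his paper: passing to a scale-invariant refinement, decomposing payoffs along a connected support, adding a game that turns a profitable deviation into a dominating action, and lifting a distribution to a diagonal.

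For independent randomization, \citet{BB19} characterize maximin play and \citet{BB24} characterize Nash equilibrium, both without continuity. From the latter paper we take the technique of averaging a game over permutations of actions, and the plan of first excluding non-equilibria and then applying totality to games with a unique equilibrium. Their exclusion argument relies on independence. Replacing it is the main difficulty here. In a related setting, \citet{BB26} weaken the continuity assumption in the characterization of maximal lotteries. \citet{Bab14} studies Nash and correlated equilibria using different axioms.

Refinements of correlated equilibrium are usually motivated by trembles \citep{Myerson86,DM96}. Componentwise correlated equilibrium is of a different kind: it retains every Nash equilibrium, and it arises as the set of predictions that the axioms force.

\section{Preliminaries}

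The player set $N=\{1,\dots,n\}$ is fixed, and $n\ge2$. Each player $i$ has a nonempty finite action set $A_i$, drawn from an infinite universe. A \emph{game} on $A=A_1\times\dots\times A_n$ is a map $G\colon A\to\R^n$. A \emph{correlated strategy} is a distribution $p\in\Delta(A)$, and $p_i$ denotes its marginal on $A_i$. When a player $j$ is singled out, we write profiles as $(c,b)$ with $c\in A_j$ and $b\in A_{-j}$.

A \emph{solution concept} $f$ assigns a set $f(G)\subseteq\Delta(A)$ to every game $G$ on every $A$. It is \emph{total}, \emph{convex-valued}, or \emph{closed-valued} if each $f(G)$ is nonempty, convex, or closed, respectively. It is \emph{continuous} if its graph is closed for each $A$. Continuity implies closed-valuedness. We write $f\subseteq g$ if $f(G)\subseteq g(G)$ for all $G$.

Given $G$ and $p$, a player $j$, actions $c,d\in A_j$, and a set $C\subseteq A_{-j}$, the \emph{gain} from replacing $c$ by $d$ on $C$ is
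\[
\gamma_{c,d}(C)=\sum_{b\in C}p(c,b)\bigl(G_j(d,b)-G_j(c,b)\bigr).
\]
We call $p$ a \emph{correlated equilibrium} if $\gamma_{c,d}(A_{-j})\le0$ for all $j,c,d$, and a \emph{coarse correlated equilibrium} if $\sum_c\gamma_{c,d}(A_{-j})\le0$ for all $j,d$. A \emph{Nash equilibrium} is a correlated equilibrium that is a product distribution. The corresponding solution concepts are $\CE$, $\CCE$, and $\NE$.

Two profiles are \emph{adjacent} if they differ in exactly one coordinate. Connectedness always refers to this graph. Let $\mathcal C(p,c)$ be the set of connected components of $\supp p(c,\cdot)\subseteq A_{-j}$.

\begin{definition}[Componentwise correlated equilibrium]
A correlated strategy $p$ is a componentwise correlated equilibrium if $\gamma_{c,d}(C)\le0$ for all $j\in N$, $c,d\in A_j$, and $C\in\mathcal C(p,c)$. We denote this solution concept by $\CEc$.
\end{definition}

Product sets are connected. Hence, $\NE\subseteq\CEc\subseteq\CE$, and every correlated equilibrium with full support is componentwise. If $n=2$, then $\CEc=\CE$.

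\section{The axioms}

The following axioms are those of \citet{Brandl26}.

\begin{definition}[Consistency]
For all games $G,G'$ on $A$ and all $t\in[0,1]$, we have $f(G)\cap f(G')\subseteq f(tG+(1-t)G')$.
\end{definition}

Let $G$ be a game on $A$, and let $\phi=(\phi_i)_{i\in N}\colon B\to A$ consist of surjections $\phi_i\colon B_i\to A_i$. The game $G\circ\phi$ is a \emph{blow-up} of $G$, and actions with the same image are \emph{clones}. A distribution $q\in\Delta(B)$ with image $\phi_*q\in\Delta(A)$ is \emph{clone-symmetric} if
\begin{equation}\label{eq:clone}
q(b)=(\phi_*q)(\phi(b))\prod_{i\in N}\alpha_i(b_i)\qquad\text{for all }b\in B,
\end{equation}
where each $\alpha_i$ is nonnegative and sums to $1$ on every fiber of $\phi_i$. (Brandl states this condition one player at a time, which is equivalent.) Every product distribution is clone-symmetric.

\begin{definition}[(Strong) consequentialism]
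Consequentialism requires, for every blow-up $G\circ\phi$ and every clone-symmetric $q$, that $q\in f(G\circ\phi)$ if and only if $\phi_*q\in f(G)$. Strong consequentialism requires this equivalence for every $q$.
\end{definition}

Taking $\phi$ to be bijective shows that a consequentialist solution concept is \emph{equivariant} under relabeling actions. We may thus use arbitrary finite sets as action sets.

An action $d$ \emph{dominates} $c$ if $G_j(d,b)>G_j(c,b)$ for all $b\in A_{-j}$. It is \emph{dominant} if it dominates all other actions of player $j$.

\begin{definition}[(Weak) rationality]
Rationality requires that each $p\in f(G)$ gives probability $0$ to every dominated action. Weak rationality requires that each $p\in f(G)$ gives positive probability to every dominant action.
\end{definition}

\section{Results}\label{sec:results}

Without continuity, the axioms still determine the solution concept up to the difference between $\CEc$ and $\CE$.

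\begin{theorem}\label{thm:main}
Every total and convex-valued solution concept $f$ that satisfies consistency, consequentialism, and rationality obeys
\[
\CEc\subseteq f\subseteq\CE.
\]
Both $\CEc$ and $\CE$ have all five properties.
\end{theorem}

In particular, any such $f$ returns all Nash equilibria, and it agrees with $\CE$ on correlated strategies with full support. The exact role of continuity is as follows.

\begin{corollary}\label{cor:main}
Consider the total and convex-valued solution concepts that satisfy consistency, consequentialism, and rationality.
\begin{enumerate}
\item If $n=2$, then $\CE$ is the only one.
\item For every $n$, $\CE$ is the only one that is closed-valued.
\item If $n\ge3$, there is a continuum of them.
\end{enumerate}
\end{corollary}

Part (ii) implies Theorem~1 of \citet{Brandl26}. To see why three players make a difference, let player~1 choose between $c$ and $d$, let players 2 and 3 choose from $\{1,2\}$, and give all other players a single action. Let
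\begin{equation}\label{eq:example}
G_1(d,1,1)=1,\qquad G_1(d,2,2)=-1,
\end{equation}
and let all other payoffs be $0$. The uniform distribution on $(c,1,1)$ and $(c,2,2)$ is a correlated equilibrium. It is not componentwise, because $(1,1)$ and $(2,2)$ are not adjacent and player~1 prefers $d$ against $(1,1)$.

Strong consequentialism removes this obstruction.

\begin{theorem}\label{thm:cce}
For every $n$, a total and convex-valued solution concept satisfies consistency, strong consequentialism, and weak rationality if and only if it equals $\CCE$.
\end{theorem}

This is Theorem~2 of \citet{Brandl26} with continuity deleted.

\section{Proof outlines}

Without continuity, weak equilibria cannot be obtained as limits of strict ones. We therefore start with little: $f$ returns every distribution on a \emph{plateau}, a product set on which payoffs are constant and from which every unilateral exit is strictly harmful (Appendix~\ref{app:plateau}).

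The central step is to show that $f$ returns the uniform distribution in matching pennies (Appendix~\ref{app:pennies}). By symmetry, $f$ returns a distribution with uniform marginals, but the correlation might favor one player. Suppose it does. We let the players play many copies of the game at once, correlated so that the disfavored player always loses a majority of them. A parity constraint ensures that her best replies are never recommended, which lets us turn them into strict equilibria of a modified game. Mixing in these equilibria and taking a second product of games, we remove all opposing actions that her recommendation makes very implausible. That recommendation is then dominated.

From matching pennies, we derive that no deviation is profitable on every component (Appendix~\ref{app:obedience}). This pins down $f$ on $2\times2$ games with a unique correlated equilibrium and on symmetric distributions in parity games. These games generate all componentwise correlated equilibria (Appendix~\ref{app:lower}). Finally, we enlarge an arbitrary game so that it has a correlated equilibrium with full support. Mixing with that equilibrium connects all components and yields $f\subseteq\CE$ (Appendix~\ref{app:main}).

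For Theorem~\ref{thm:cce}, strong consequentialism moves any distribution to a diagonal, where plateaus suffice to prove $f\subseteq\CCE$. The converse inclusion then follows from Appendix~\ref{app:lower} (see Appendix~\ref{app:cce}).

\section{Discussion}\label{sec:discussion}

\begin{remark}[Between Nash and correlated equilibrium]
\citet[Remark~1]{Brandl26} asks whether $\NE$ and $\CE$ are the only total and continuous solution concepts that satisfy consistency, consequentialism, and rationality. They are not. Let $D(p)=\sum_a|p(a)-\prod_ip_i(a_i)|$, and for $\tau\in[0,2]$ let
\[
g_\tau(G)=\{p\in\CE(G)\colon D(p)\le\tau\}.
\]
Then $g_0=\NE$ and $g_2=\CE$, so each $g_\tau$ is total. The function $D$ is continuous and independent of $G$, and \eqref{eq:clone} gives $D(q)=D(\phi_*q)$ for clone-symmetric $q$. Hence, $g_\tau$ inherits the other properties from $\CE$. On $\{1,\dots,r\}^n$, putting weight $t$ uniformly on the diagonal and weight $1-t$ uniformly on all profiles gives $D=2t(1-r^{1-n})$. Thus, constant games show that the $g_\tau$ are pairwise distinct.
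\end{remark}

\begin{remark}[Convex-valuedness and coarse correlated equilibrium]
Brandl also asks whether convex-valuedness is needed to characterize $\CCE$. It is, even in the presence of continuity. Let
\[
g(G)=\{p\colon p_1\otimes\dots\otimes p_n\in\NE(G)\}.
\]
This solution concept is total, continuous, consistent, and rational. It is strongly consequentialist because the marginals of $\phi_*q$ are the images of the marginals of $q$. In matching pennies, it returns the uniform distribution on the two matching profiles, which is not a coarse correlated equilibrium.
\end{remark}

\begin{remark}[Scope]
The examples of \citet[Remark~1]{Brandl26} show that none of the other axioms can be omitted from the characterizations. For $n\ge3$, Theorem~\ref{thm:main} identifies the two extreme solution concepts, but we do not list all intermediate ones. We also do not know whether its lower bound holds under weak rationality. By Proposition~\ref{prop:lower}, it would suffice to establish $f\subseteq\CE$ for games with at most two actions per player.
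\end{remark}

\appendix
\section*{APPENDIX}

\section{Preliminaries}

Throughout the appendix, $f$ is total and convex-valued and satisfies consistency and consequentialism. Further assumptions are stated where they are used.

We write $\delta_a$ for a point mass, $\uni(T)$ for the uniform distribution on $T$, $\one[\cdot]$ for an indicator, and $\langle q,h\rangle=\sum_bq(b)h(b)$. The $i$th unit vector of $\R^n$ is $e_i$. For $h\colon A\to\R$ and $\theta\in\R^n$, the game $h\theta$ pays $h(a)\theta_i$ to player $i$. A player with a single action is \emph{inactive}. We omit inactive players from profiles, although they may receive nonzero payoffs.

Given a player $j$ and $v\colon A_{-j}\to\R^n$, let $\Gamma^v$ be the game in which $j$ has two actions $o$ and $d$, with
\[
\Gamma^v(o,\cdot)=0\qquad\text{and}\qquad\Gamma^v(d,\cdot)=v.
\]

Define $f^\circ(G)=\bigcap_{t>0}f(tG)$. Then $f^\circ\subseteq f$, and $f^\circ$ inherits convex-valuedness, closed-valuedness, consistency, and (strong) consequentialism from $f$. We never assume that $f^\circ$ is total. The first two lemmas are used throughout, often without reference.

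\begin{lemma}[Sums]\label{lem:sums}
If $G$ is constant, then $f^\circ(G)=\Delta(A)$. For each $p$, the set $\{G\colon p\in f^\circ(G)\}$ is a convex cone. If $p\in f(G)\cap f^\circ(H)$, then $p\in f(\frac12(G+H))$.
\end{lemma}
\begin{proof}
A constant game is a blow-up of a game with one profile. So $f$ returns all point masses by totality and consequentialism, and then all of $\Delta(A)$ by convex-valuedness. The other claims follow from consistency, using $t(G+H)=\frac12(2tG)+\frac12(2tH)$.
\end{proof}

A \emph{section} of $\phi\colon B\to A$ is a family $s$ of maps $s_i\colon A_i\to B_i$ with $\phi_i\circ s_i=\mathrm{id}$. We call $s_*p$ a \emph{copy} of $p$ under $\phi$.

\begin{lemma}[Copies]\label{lem:copies}
If $p\in f(G)$, then every mixture of copies of $p$ under $\phi$ lies in $f(G\circ\phi)$. The same holds for $f^\circ$.
\end{lemma}
\begin{proof}
Each copy is clone-symmetric and has image $p$. Apply consequentialism and convex-valuedness.
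\end{proof}

The next lemma is a variant of Lemma~1 of \citet{BB24}.

\begin{lemma}[Averaging]\label{lem:avg}
Let $p\in f^\circ(G)$ and $i\in N$.
\begin{enumerate}
\item Suppose $p=\uni(A_i)\otimes q$, and let $D\subseteq A_i$. Obtain $G'$ by keeping only the actions in $D$ for player $i$ and adding an action $o$ with payoffs $\frac1{|A_i|}\sum_{x\in A_i}G(x,\cdot)$. Then $\delta_o\otimes q\in f^\circ(G')$.
\item Suppose all actions in $T\subseteq A_i$ have probability $0$, and let $\lambda\in\Delta(T)$ be rational with full support. Obtain $G'$ by replacing $T$ with one action with payoffs $\sum_{x\in T}\lambda(x)G(x,\cdot)$. Then $p\in f^\circ(G')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $p(x,\cdot)$ is the same for all $x$ in some set $T\subseteq A_i$. By equivariance and consistency, $f^\circ$ returns $p$ in the average of the games obtained from $G$ by permuting $T$. In this average, the actions in $T$ are clones, and we can merge them by consequentialism. For (i), first add a clone with probability $0$ of each action in $D$, and apply this observation to the original action set. For (ii), first replace each $x\in T$ by a number of clones proportional to $\lambda(x)$.
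\end{proof}

For $S\subseteq N$, give each player in $S$ the actions $\{-1,1\}$, let all others be inactive, and put $\chi_S(a)=\prod_{i\in S}a_i$. We call $\chi_S\theta$ a \emph{parity game}. Matching pennies is a parity game with $|S|=2$. For $S\ne\emptyset$ and $\rho\in[-1,1]$, let $p^\rho(a)=2^{-|S|}(1+\rho\chi_S(a))$.

\begin{lemma}[Parity games]\label{lem:parity}
Let $|S|\ge2$. Suppose that $p^\rho\notin f(\chi_S\theta)$ whenever $\rho<0$ and $\theta_j>0$ for some $j\in S$. Then $f^\circ(\chi_S\theta)$ contains the uniform distribution for every $\theta\in\R^n$.
\end{lemma}
\begin{proof}
Fix distinct $j,k\in S$, and first let $\theta_j>0>\theta_k$. Swapping the two actions of an even number of players leaves $\chi_S\theta$ unchanged. By totality, equivariance, and convex-valuedness, $p^\rho\in f(\chi_S\theta)$ for some $\rho$. Swapping the actions of one player gives $p^{-\rho}\in f(-\chi_S\theta)$. The hypothesis yields $\rho\ge0$ and $-\rho\ge0$, so $\rho=0$. The same applies to all positive multiples of $\theta$.

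Thus, the convex cone $\{\theta\colon p^0\in f^\circ(\chi_S\theta)\}$ has nonempty interior. By equivariance, it is closed under negation. Hence, it is $\R^n$.
\end{proof}

An \emph{edge distribution} is a distribution supported on one profile or on two adjacent profiles. It is a product distribution. The following is a version of the basic decomposition lemma of \citet{Brandl26}.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $q\in\Delta(A_{-j})$ have connected support, and let $\langle q,h\rangle=0$. Then $h=h^1+\dots+h^r$ for some $r\ge1$, where for each $\ell$, $q$ is a mixture of edge distributions $q'$ with $\langle q',h^\ell\rangle=0$.
\end{lemma}
\begin{proof}
Consider the functions $\delta_b$ for $b\notin\supp q$, and $\delta_b/q(b)-\delta_{b'}/q(b')$ for adjacent $b,b'\in\supp q$. By connectedness, the vectors orthogonal to all of them are exactly the multiples of $q$. So $h$ is a sum of multiples of these functions. For the first type, write $q$ as a mixture of point masses. For the second, write it as a mixture of its conditional distribution on $\{b,b'\}$ and point masses elsewhere.
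\end{proof}

\section{Plateaus}\label{app:plateau}

In this section, we assume that
\begin{equation}\label{eq:D}
\text{each $p\in f(G)$ gives probability $1$ to every dominant action.}\tag{D}
\end{equation}
Rationality implies \eqref{eq:D}.

\begin{lemma}[Dominated deviations]\label{lem:dominated}
If $v\colon A_{-j}\to\R^n$ satisfies $v_j<0$ everywhere, then $\delta_o\otimes q\in f^\circ(\Gamma^v)$ for every $q\in\Delta(A_{-j})$.
\end{lemma}
\begin{proof}
\emph{Step 1: $q$ is uniform on $A_{-j}$.}
Identify each $A_i$, $i\ne j$, with a cyclic group, so that $A_{-j}$ is an abelian group. Let $\bar v$ be the average of $v$. Choose a rational $\eta\in(0,1)$ so small that $v'=(v-\eta\bar v)/(1-\eta)$ satisfies $v'_j<0$. Let $G$ be the game in which $j$ has the actions $o$ and $d_g$ for $g\in A_{-j}$, with
\[
G(o,b)=0\qquad\text{and}\qquad G(d_g,b)=v'(b-g).
\]
For every $t>0$, the set $f(tG)$ is nonempty, and by \eqref{eq:D} its elements give probability $1$ to $o$. Adding the same group element to $g$ and $b$ is a relabeling that preserves $tG$. Averaging over these relabelings gives $\delta_o\otimes\uni(A_{-j})\in f^\circ(G)$.

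Now apply Lemma~\ref{lem:avg}(ii) to the actions $d_g$ with $\lambda=(1-\eta)\delta_0+\eta\,\uni(A_{-j})$. Since $v'$ has average $\bar v$, the resulting action has payoffs $(1-\eta)v'+\eta\bar v=v$.

\step{Step 2: $q$ is arbitrary.}
By convex-valuedness, we may assume that $q=\delta_b$. For $i\ne j$, identify $x\in A_i$ with the vector $\delta_x$, and add $r$ new actions, each representing the vector
\[
\delta_{b_i}+\frac1r\sum_{x\in A_i}(\delta_{b_i}-\delta_x).
\]
The average of all $|A_i|+r$ vectors is $\delta_{b_i}$. Extend $v$ multilinearly to the enlarged action sets. For large $r$, we still have $v_j<0$, so Step~1 applies. Use Lemma~\ref{lem:avg}(i) with $D=A_i$ for each $i\ne j$ in turn. The action that it adds is a clone of $b_i$. Merging these clones gives $\delta_o\otimes\delta_b\in f^\circ(\Gamma^v)$.
\end{proof}

A nonempty product set $T=\prod_iT_i\subseteq A$ is a \emph{plateau} of $G$ if $G$ takes a constant value $u\in\R^n$ on $T$, and $G_i(x,b)<u_i$ for all $i\in N$, $x\in A_i\setminus T_i$, and $b\in T_{-i}$. A strict pure Nash equilibrium is a plateau with one element.

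\begin{lemma}[Plateaus]\label{lem:plateau}
If $T$ is a plateau of $G$, then $\Delta(T)\subseteq f^\circ(G)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sums}, we may assume that $G=0$ on $T$. For $a\notin T$, let $S(a)=\{i\colon a_i\notin T_i\}$. Choose vectors $v^i(a)\in\R^n$, $i\in S(a)$, that sum to $G(a)$ and satisfy $v^i_i(a)<0$. If $|S(a)|=1$, the vector $G(a)$ itself works. If $|S(a)|\ge2$, this is possible because in each coordinate at most one summand is constrained.

For $i\in N$ and $x\in A_i\setminus T_i$, let $H^{i,x}(a)=v^i(a)$ if $a_i=x$, and $H^{i,x}(a)=0$ otherwise. This is a blow-up of a game as in Lemma~\ref{lem:dominated}, with all actions in $T_i$ mapped to $o$. Hence, $\Delta(T)\subseteq f^\circ(H^{i,x})$. Finally, $G$ is the sum of the games $H^{i,x}$.
\end{proof}

\section{Matching pennies}\label{app:pennies}

In this section, $f$ satisfies rationality, and all players other than $j$ and $k$ are inactive. The first lemma strengthens rationality: under a suitable hypothesis, a recommended action cannot be dominated even on the support of the belief that it induces.

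\begin{lemma}[Domination on the support]\label{lem:local}
Let $P\in f(G)$ and $c\in A_j$, and suppose that $Y=\supp P(c,\cdot)$ is nonempty. Assume that for each $y\in Y$, there is $x_y\in A_j$ with $\delta_{(x_y,y)}\in f(G)$. Then no $d\in A_j$ satisfies $G_j(d,y)>G_j(c,y)$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Suppose that $d$ does. Define the nonnegative measures
\[
P_c=\sum_{y\in Y}P(c,y)\delta_{(c,y)},\qquad P'=P-P_c,\qquad Q=\sum_{y\in Y}P(c,y)\delta_{(x_y,y)}.
\]
For an integer $L\ge2$, let $B_j=A_j^L$, and let $B_k$ be the set of sequences in $A_k^L$ with at most one entry outside $Y$. The projections $\phi^m\colon B\to A$ to the $m$th entries are surjective for both players. Consider the measure
\[
R=P_c^{\otimes L}+\sum_{m=1}^LR_m,\qquad\text{where}\quad R_m=Q^{\otimes(m-1)}\otimes P'\otimes Q^{\otimes(L-m)}.
\]
It is supported on $B$. Let $\hat R$ be its normalization. We claim that $\hat R\in f(G\circ\phi^m)$ for every $m$.

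If $m'\ne m$, then $\phi^m$ maps each profile in the support of $R_{m'}$ to some $(x_y,y)$. So $R_{m'}$ is a nonnegative combination of copies of the point masses $\delta_{(x_y,y)}$.

For the remaining terms, associate with each $\mathbf y=(y^\ell)_{\ell\ne m}\in Y^{L-1}$ the following section $s^{\mathbf y}$ of $\phi^m$. Both players put their given action in entry $m$. In each entry $\ell\ne m$, player $k$ puts $y^\ell$. Player $j$ puts $c$ there if her given action is $c$, and $x_{y^\ell}$ otherwise. Then
\[
P_c^{\otimes L}+R_m=\sum_{\mathbf y}\Bigl(\prod_{\ell\ne m}P(c,y^\ell)\Bigr)s^{\mathbf y}_*P.
\]
The claim follows from Lemma~\ref{lem:copies} and convex-valuedness.

By consistency, $\hat R\in f(\bar G)$ for $\bar G=\frac1L\sum_mG\circ\phi^m$. Let $g=G_j(d,\cdot)-G_j(c,\cdot)$. Against every action in $B_k$, replacing $(c,\dots,c)$ by $(d,\dots,d)$ raises $j$'s payoff in $\bar G$ by at least
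\[
\frac1L\Bigl((L-1)\min_{y\in Y}g(y)-\max_{y\in A_k}|g(y)|\Bigr).
\]
This is positive for large $L$. Since $\hat R$ recommends $(c,\dots,c)$ with positive probability, rationality is violated.
\end{proof}

\begin{proposition}[Matching pennies]\label{prop:pennies}
For all distinct $j,k\in N$ and all $\theta\in\R^n$, the uniform distribution lies in $f^\circ(\chi_{\{j,k\}}\theta)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:parity} and the symmetric roles of $j$ and $k$, it suffices to derive a contradiction from $p^\rho\in f(\chi_{\{j,k\}}\theta)$ with $\theta_j>0$ and $\rho<0$. Under $p^\rho$, the action $a_j$ is uniform and independent of $a_ja_k$, and $a_ja_k=1$ with probability $w=(1+\rho)/2<\frac12$.

\step{Step 1: many copies with a parity constraint.}
Choose an odd $M\ge3$ with $wM+2<M/2$. View $V=\{-1,1\}^M$ as a group under coordinatewise multiplication. Let $E$ be the subgroup of vectors whose entries have product $1$, and let $O=V\setminus E$. As $M$ is odd, a vector lies in $O$ if and only if an even number of its entries equal $1$.

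Let $K$ be a random even integer in $[0,wM+2]$ with mean $wM$. Let $\mu\in\Delta(O)$ be the law of a uniformly random vector with $K$ entries equal to $1$. Then
\begin{equation}\label{eq:mu}
\mu(z_m=1)=w\ \text{ for each }m,\qquad\text{and}\qquad\sum_mz_m\le-1\ \text{ for each }z\in\supp\mu.
\end{equation}
Give player $j$ the action set $V$ and player $k$ the action set $O$. Let $P$ be the law of $(x,xz)$, where $x$ is uniform on $E$ and $z\sim\mu$ is independent of $x$. We show that
\[
P\in f(\bar G),\qquad\text{where}\quad\bar G(x,y)=\frac1M\sum_{m=1}^Mx_my_m\,\theta.
\]
By consistency and Lemma~\ref{lem:copies}, it suffices to show for each $m$ that $P$ is a mixture of copies of $p^\rho$ under the projection $(x,y)\mapsto(x_m,y_m)$.

Draw three vectors independently: $z^{+}$ from $\mu$ conditioned on $z_m=1$, $z^{-}$ from $\mu$ conditioned on $z_m=-1$, and $r$ uniformly from $\{r\in E\colon r_m=1\}$. (If $w=0$, let $z^+$ be any vector in $O$ with $z^+_m=1$.) Define
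\[
s_j(1)=r,\qquad s_j(-1)=rz^+z^-,\qquad s_k(1)=rz^+,\qquad s_k(-1)=rz^-.
\]
This is a section of the projection. The product $s_j(a_j)s_k(a_k)$ equals $z^+$ if $a_ja_k=1$, and $z^-$ otherwise. If $a\sim p^\rho$ is drawn independently, this product has law $\mu$ by \eqref{eq:mu}. Moreover, $z^+z^-$ lies in $E$ and has $m$th entry $-1$. So $s_j(a_j)$ is uniform on $E$ conditional on $z^+$, $z^-$, and $a_ja_k$. Thus, the expectation of $s_*p^\rho$ is $P$.

\step{Step 2: adding strict equilibria.}
Let $\eps=\theta_j/M$. Define $H(x,y)=0$ for $x\in E$, and
\[
H(x,y)=-\eps\,e_j+(2|\theta_k|+1)\,\one[x=y]\,e_k\qquad\text{for }x\in O.
\]
The set $E\times O$ contains the support of $P$ and is a plateau of $H$. By Lemma~\ref{lem:plateau}, $P\in f(G')$ for $G'=\frac12(\bar G+H)$.

For every $y\in O$, the profile $(y,y)$ is a strict equilibrium of $\bar G+H$. Indeed, player $j$ receives $\theta_j-\eps$ there and at most $\theta_j-2\eps$ after a deviation. Player $k$ receives at least $|\theta_k|+1$ there and at most $|\theta_k|$ after a deviation. Hence, $\delta_{(y,y)}\in f(G')$ by Lemma~\ref{lem:plateau}.

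\step{Step 3: the contradiction.}
Let $c=(1,\dots,1)\in E$ and $d=(-1,\dots,-1)\in O$. Then $\supp P(c,\cdot)=\supp\mu$. For each $y$ in this set, \eqref{eq:mu} gives
\[
2\bigl(G'_j(d,y)-G'_j(c,y)\bigr)=-2\eps\sum_my_m-\eps\ge\eps>0.
\]
This contradicts Lemma~\ref{lem:local}, applied to $G'$ with $x_y=y$.
\end{proof}

\section{Obedience on some component}\label{app:obedience}

We continue to assume rationality and return to games with any number of active players.

\begin{lemma}[Strict obedience]\label{lem:strict}
Let $H$ be a game on $A$, and let $c\in A_j$ satisfy $H(c,\cdot)=0\in\R^n$. Suppose that $q\in\Delta(A_{-j})$ has connected support and that $\langle q,H_j(x,\cdot)\rangle<0$ for all $x\ne c$. Then $\delta_c\otimes q\in f^\circ(H)$.
\end{lemma}
\begin{proof}
For any $q\in\Delta(A_{-j})$, let
\[
\mathcal H(q)=\{h\colon A_{-j}\to\R\mid\delta_o\otimes q\in f^\circ(\Gamma^{he_j})\}.
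\]
This is a convex cone. By Lemma~\ref{lem:dominated}, it contains every function that is negative everywhere. For fixed $h$, the set of $q$ with $h\in\mathcal H(q)$ is convex. We show in three steps that $h\in\mathcal H(q)$ whenever $q$ has connected support and $\langle q,h\rangle<0$.

\step{Step 1: if $q$ is a rational product distribution, $h$ depends only on the action of one player $k$, and $\langle q,h\rangle=0$, then $h\in\mathcal H(q)$.}
By merging and splitting clones, we may assume that only $j$ and $k$ are active and that $q$ is uniform on a set $Z\subseteq A_k$ of even size.

Apply Proposition~\ref{prop:pennies} with $\theta=e_j$, and then Lemma~\ref{lem:avg}(i) to player $j$ with $D=\{1\}$. This shows that the identity function on $\{-1,1\}$ lies in $\mathcal H(\uni(\{-1,1\}))$. By consequentialism, $\mathcal H(q)$ therefore contains every function $A_k\to\{-1,1\}$ that sums to $0$ on $Z$. This family is closed under negation and spans the space of all functions that sum to $0$ on $Z$. So the cone $\mathcal H(q)$ contains that space.

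\step{Step 2: if $q$ is an edge distribution and $\langle q,h\rangle<0$, then $h\in\mathcal H(q)$.}
Such a $q$ is a mixture of rational edge distributions under which $h$ has negative mean. So we may assume that $q$ is rational. Choose $b\in A_{-j}$ and $k\ne j$ such that $q$ is supported on the line $A_k\times\{b_{-k}\}$. For $y\in A_{-j}$, let
\[
u(y)=\bigl(h(y_k,b_{-k})-\langle q,h\rangle\bigr)+L\sum_{i\ne j,k}\one[y_i\ne b_i].
\]
Step~1 applies to each summand, so $u\in\mathcal H(q)$. The function $h-u$ equals $\langle q,h\rangle<0$ on the line, and for large $L$ it is also negative elsewhere. Hence, $h=u+(h-u)\in\mathcal H(q)$.

\step{Step 3: if $q$ has connected support and $\langle q,h\rangle<0$, then $h\in\mathcal H(q)$.}
Write $h-\langle q,h\rangle=h^1+\dots+h^r$ as in Lemma~\ref{lem:decomp}. By Step~2 and convexity in $q$, each function $h^\ell+\langle q,h\rangle/r$ lies in $\mathcal H(q)$. Their sum is $h$.

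\medskip
To prove the lemma, use Step~3 to choose $\eps>0$ such that $h_x=H_j(x,\cdot)+\eps$ lies in $\mathcal H(q)$ for all $x\ne c$. The game $H^x(a)=\one[a_j=x]h_x(a_{-j})e_j$ is a blow-up of $\Gamma^{h_xe_j}$, so $\delta_c\otimes q\in f^\circ(H^x)$. The remainder $H-\sum_{x\ne c}H^x$ has the plateau $\{c\}\times A_{-j}$. Lemma~\ref{lem:plateau} completes the proof.
\end{proof}

Consider the following property of $f$ at a game $G$.
\begin{equation}\label{eq:W}
\parbox{0.82\textwidth}{For all $p\in f(G)$, $j\in N$, and $c,d\in A_j$ with $p_j(c)>0$, there is $C\in\mathcal C(p,c)$ with $\gamma_{c,d}(C)\le0$.}\tag{W}
\end{equation}

\begin{proposition}[Obedience on some component]\label{prop:W}
If $f$ satisfies rationality, then \eqref{eq:W} holds at every game.
\end{proposition}
\begin{proof}
Suppose that $p\in f(G)$, $p_j(c)>0$, and $\gamma_{c,d}(C)>0$ for all $C\in\mathcal C(p,c)$. Let $g=G_j(d,\cdot)-G_j(c,\cdot)$. Choose $\eps>0$ smaller than the conditional mean of $g$ under $p(c,\cdot)$ on every component.

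Fix $k\ne j$. We add a fair coin that $k$ always observes and that $j$ observes unless she is recommended $c$. Formally, let
\[
B_k=A_k\times\{-1,1\},\qquad B_j=\{c,d^*\}\cup\bigl((A_j\setminus\{c\})\times\{-1,1\}\bigr),
\]
and $B_i=A_i$ for all other $i$. The map $\phi\colon B\to A$ forgets the coin and sends $d^*$ to $d$. For $\omega\in\{-1,1\}$, let $s^\omega$ be the section that attaches $\omega$ to every action of $k$ and to every action of $j$ other than $c$. By Lemma~\ref{lem:copies},
\[
q=\tfrac12s^{1}_*p+\tfrac12s^{-1}_*p\in f(G\circ\phi).
\]
Choose $L>0$ with $L>\max(\eps-g)$, and define a game $H$ on $B$ by
\[
H(c,b)=0,\qquad H(d^*,b)=\bigl(\eps-g(\phi_{-j}(b))\bigr)e_j,
\]
\[
H((x,\omega),b)=\begin{cases}Le_j&\text{if the coin in $b_k$ is $\omega$,}\\-2Le_j-e_k&\text{otherwise.}\end{cases}
\]

We claim that $q\in f^\circ(H)$. For each $\omega$, the profiles in which the actions of both $j$ and $k$ carry the coin $\omega$ form a plateau of $H$. These two plateaus contain all profiles in the support of $q$ in which $j$ does not play $c$.

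The components of $\supp q(c,\cdot)$ are the preimages of the sets in $\mathcal C(p,c)$, and the coin is fair on each of them. Conditional on such a component, $H_j((x,\omega),\cdot)$ has mean $-L/2$, and $H_j(d^*,\cdot)$ has negative mean by the choice of $\eps$. So Lemma~\ref{lem:strict} applies to each component. The claim follows from Lemma~\ref{lem:plateau} and convex-valuedness.

Thus, $q\in f(\frac12(G\circ\phi+H))$. In this game, $d^*$ pays $\eps/2$ more than $c$ against every profile. Since $q_j(c)>0$, this contradicts rationality.
\end{proof}

\section{Containment of $\CEc$}\label{app:lower}

This section assumes neither rationality nor \eqref{eq:D}, so it serves both theorems.

\begin{proposition}[Lower bound]\label{prop:lower}
Suppose that \eqref{eq:W} holds at every game in which each player has at most two actions. Then $\CEc\subseteq f^\circ$. If $f$ is also closed-valued, then $\CE\subseteq f^\circ$.
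\end{proposition}
\begin{proof}
\emph{Step 1: cyclic $2\times2$ games.}
Let $j$ and $k$ be the only active players, each with actions $\{-1,1\}$. For $r\in(0,1)$, put $h_r(1)=1-r$ and $h_r(-1)=-r$. For $\theta\in\R^n$ with $\theta_j=0$, let
\begin{equation}\label{eq:cyclic}
G(a)=a_jh_r(a_k)\,e_j-a_ja_k\,e_k+a_j\theta.
\end{equation}
The last term affects no player's incentives. Each of $j$ and $k$ has only one active opponent, so each of their recommendations has a single component. Hence, \eqref{eq:W} implies that every $p\in f(tG)$, $t>0$, satisfies
\[
(1-r)p(1,1)\ge rp(1,-1)\ge rp(-1,-1)\ge(1-r)p(-1,1)\ge(1-r)p(1,1).
\]
All four inequalities are equalities, so
\[
p=\uni(\{-1,1\})\otimes\bigl(r\delta_1+(1-r)\delta_{-1}\bigr).
\]
By totality, this distribution lies in $f^\circ(G)$.

\step{Step 2: the uniform distribution lies in $f^\circ(\chi_S\theta)$, unless $S=\{i\}$ and $\theta_i\ne0$ for some $i$.}
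The case $S=\emptyset$ is Lemma~\ref{lem:sums}.

Let $|S|\ge2$, $j\in S$, $\theta_j>0$, and $\rho<0$. Under $p^\rho$, switching from $1$ to $-1$ gives player $j$ the conditional expected gain $-2\theta_j\rho>0$. If $\rho>-1$, there is only one component. If $\rho=-1$, the gain is positive at every point of the support. In both cases, \eqref{eq:W} excludes $p^\rho$ from $f(\chi_S\theta)$, so Lemma~\ref{lem:parity} applies.

Finally, let $S=\{j\}$ and $\theta_j=0$. Take \eqref{eq:cyclic} with $r=\frac12$, and add the parity game $\chi_{\{j,k\}}(e_k-\frac12e_j)$. The sum is $a_j\theta$, and $f^\circ$ returns the uniform distribution in both summands. Merging the two actions of $k$ gives the claim.

\step{Step 3: $f^\circ$ returns every pure Nash equilibrium.}
Let $a$ be a pure Nash equilibrium of $G$. For $S\subseteq N$ and $b\in\prod_{i\in S}(A_i\setminus\{a_i\})$, define
\[
m_{S,b}(x)=\prod_{i\in S}\one[x_i=b_i].
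\]
These functions form a basis of $\R^A$, so $G=\sum_{S,b}m_{S,b}\theta^{S,b}$ for suitable vectors $\theta^{S,b}$. For $S=\{i\}$, we have $\theta^{S,b}=G(b_i,a_{-i})-G(a)$, whose $i$th coordinate is nonpositive. It therefore suffices to show that $f^\circ$ returns $\delta_a$ in two types of games.

The first type is $m_{S,b}\theta$, with $S$ and $\theta$ as in Step~2. Starting from $\chi_S\theta$, apply Lemma~\ref{lem:avg}(i) with $D=\{1\}$ to each player in $S$. We find that $f^\circ$ returns $\delta_{(o,\dots,o)}$ in the game on $\{o,1\}^S$ that pays $\theta$ at $(1,\dots,1)$ and $0$ elsewhere. The game $m_{S,b}\theta$ is a blow-up of this game, with $a$ mapped to $(o,\dots,o)$.

The second type is $-m_{\{i\},b}\,e_i$. This is a blow-up of a game in which only $i$ is active and she has two actions. There, \eqref{eq:W} and totality imply that $f^\circ$ returns her better action, which is the image of $a_i$.

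\step{Step 4: if $q$ is an edge distribution on $A_{-j}$ and $\langle q,h\rangle=0$, then $\delta_o\otimes q\in f^\circ(\Gamma^{he_j})$.}
For point masses, this is Step~3. Otherwise, $q=r\delta_b+(1-r)\delta_{b'}$ with $r\in(0,1)$, where $b$ and $b'$ differ only in the action of some player $k$. Then $(h(b),h(b'))=t(1-r,-r)$ for some $t\in\R$.

Take \eqref{eq:cyclic} with $\theta=0$. Apply Lemma~\ref{lem:avg}(i) to player $j$, keeping the action $1$ if $t\ge0$ and the action $-1$ otherwise, and call the kept action $d$. Scale the game by $|t|$. Blow it up to $\{o,d\}\times A_{-j}$, mapping $b_k$ to $1$ and all other actions of $k$ to $-1$. We obtain a game $H$ with
\[
\delta_o\otimes q\in f^\circ(H),\qquad H(o,\cdot)=0,\qquad H_j(d,b)=h(b),\qquad H_j(d,b')=h(b').
\]
Both $(o,b)$ and $(o,b')$ are pure Nash equilibria of $\Gamma^{he_j}-H$. The claim follows from Step~3, convex-valuedness, and Lemma~\ref{lem:sums}.

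\step{Step 5: componentwise correlated equilibria.}
If $q$ has connected support, then
\begin{equation}\label{eq:weak}
\langle q,h\rangle\le0\quad\Longrightarrow\quad\delta_o\otimes q\in f^\circ(\Gamma^{he_j}).
\end{equation}
Indeed, Lemma~\ref{lem:decomp} and Step~4 cover the function $h-\langle q,h\rangle$, and Step~3 covers the nonpositive constant $\langle q,h\rangle$.

Let $p\in\CEc(G)$, and fix $j$. Then $p$ is a mixture of distributions $\delta_c\otimes q$, where $q$ is $p(c,\cdot)$ conditioned on a component. For each of them, put $h_x=G_j(x,\cdot)-G_j(c,\cdot)$, so that $\langle q,h_x\rangle\le0$, and write
\[
G_j(a)\,e_j=G_j(c,a_{-j})\,e_j+\sum_{x\ne c}\one[a_j=x]\,h_x(a_{-j})\,e_j.
\]
In the first summand, every profile is a pure Nash equilibrium. The other summands are blow-ups of games covered by \eqref{eq:weak}. So $\delta_c\otimes q\in f^\circ(G_je_j)$, and hence $p\in f^\circ(G_je_j)$. Summing over $j$ gives $p\in f^\circ(G)$.

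\step{Step 6: closed values.}
Suppose that $f$, and hence $f^\circ$, is closed-valued. We show that \eqref{eq:weak} holds for every $q$. Assume that $T=A_{-j}\setminus\supp q$ is nonempty, as otherwise the support is connected. Let $h'$ agree with $h$ on $\supp q$ and vanish on $T$.

For $t\in(0,1)$, the distribution $(1-t)q+t\,\uni(T)$ has full support, and $h'$ has nonpositive mean under it. Applying \eqref{eq:weak} and letting $t\to0$ gives $\delta_o\otimes q\in f^\circ(\Gamma^{h'e_j})$. Moreover, $\delta_o\otimes q$ is a mixture of pure Nash equilibria of $\Gamma^{(h-h')e_j}$. This proves \eqref{eq:weak}.

Now repeat Step~5 for $p\in\CE(G)$, taking $q$ to be the normalization of $p(c,\cdot)$.
\end{proof}

\section{$\CEc\subseteq f\subseteq\CE$}\label{app:main}

For $\lambda\in[0,1]$, let $\psi_\lambda(t)=\max\{t,\lambda t\}$. Let $f_\lambda(G)$ be the set of all $p$ such that
\[
\sum_{C\in\mathcal C(p,c)}\psi_\lambda\bigl(\gamma_{c,d}(C)\bigr)\le0\qquad\text{for all }j\in N\text{ and }c,d\in A_j.
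\]
Then $f_0=\CEc$ and $f_1=\CE$.

\begin{lemma}[The solution concepts $f_\lambda$ satisfy the axioms]\label{lem:family}
Each $f_\lambda$ is total and convex-valued and satisfies consistency, consequentialism, and rationality. If $n\ge3$, the $f_\lambda$ are pairwise distinct.
\end{lemma}
\begin{proof}
Totality and rationality follow from $\NE\subseteq\CEc\subseteq f_\lambda\subseteq\CE$. The function $\psi_\lambda$ is positively homogeneous and subadditive. Since gains are linear in $G$, this gives consistency.

Let $p=tp'+(1-t)p''$ with $t\in(0,1)$. Each component for $p'$ or $p''$ lies in a single component for $p$. So the gain on a component for $p$ is the weighted sum of the gains on the components for $p'$ and $p''$ that it contains. Subadditivity gives convex-valuedness.

For consequentialism, let $q$ satisfy \eqref{eq:clone}, let $p=\phi_*q$, and consider an action $c\in B_j$ with $\alpha_j(c)>0$. The support of $q(c,\cdot)$ is a union of nonempty product sets, one above each point of $\supp p(\phi_j(c),\cdot)$. Each of these sets is connected. Two of them contain a pair of adjacent profiles exactly when the underlying points are adjacent. Thus, the components for $q$ and $p$ correspond to each other, and their gains differ by the factor $\alpha_j(c)$. Every action in $A_j$ has a clone with $\alpha_j>0$, and the constraints for clones with $\alpha_j=0$ are vacuous. So the constraints for $q$ and $p$ are equivalent.

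In the game \eqref{eq:example}, the distribution $t\delta_{(c,1,1)}+(1-t)\delta_{(c,2,2)}$ lies in $f_\lambda(G)$ if and only if $t\le\lambda(1-t)$. This distinguishes the $f_\lambda$.
\end{proof}

\begin{lemma}[Containment in $\CE$]\label{lem:upper}
If $f$ satisfies rationality, then $f\subseteq\CE$.
\end{lemma}
\begin{proof}
For $n=2$, this is Proposition~\ref{prop:W}. Let $n\ge3$, and suppose that $p\in f(G)\setminus\CE(G)$.

For each pair $t=(i,x)$ with $i\in N$ and $x\in A_i$, give every player other than $i$ a new action $*_t$. Let $a^t$ be the profile in which $i$ plays $x$ and all others play $*_t$. Let $A^+$ be the enlarged set of profiles, and choose $L$ larger than the absolute value of every payoff in $G$. Define $G^+$ to agree with $G$ on $A$, to pay $L$ to everyone at each $a^t$, and to pay $-L$ to everyone at all other profiles.

Each $a^t$ contains at least two new actions, so it is not adjacent to any profile in $A$. Distinct profiles $a^t$ differ in every coordinate. Hence, each $a^t$ is a strict equilibrium of $G^+$. Every action of every player occurs in one of them. Therefore, the uniform distribution on the profiles $a^t$ satisfies every constraint $\gamma_{c,d}(A^+_{-j})\le0$ with $c\ne d$ strictly. A small perturbation of it is a correlated equilibrium $q$ of $G^+$ with full support. By Propositions~\ref{prop:W} and~\ref{prop:lower}, $q\in f(\frac12G^+)$.

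Let $\phi\colon A^+\to A$ fix all old actions and map new actions to arbitrary old ones. Then $p\in f(G\circ\phi)$, and $A$ is a plateau of $G^+-G\circ\phi$. By Lemma~\ref{lem:plateau}, $p\in f(\frac12G^+)$.

For small $\eta>0$, the distribution $(1-\eta)p+\eta q\in f(\frac12G^+)$ still violates a correlated equilibrium constraint. It has full support, so each recommendation has a single component. This contradicts Proposition~\ref{prop:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Propositions~\ref{prop:W} and~\ref{prop:lower} give $\CEc\subseteq f$, and Lemma~\ref{lem:upper} gives $f\subseteq\CE$. Both bounds satisfy the axioms by Lemma~\ref{lem:family}. Part (i) of the corollary holds because $\CEc=\CE$ for $n=2$. Part (ii) follows from the second statement of Proposition~\ref{prop:lower} and the fact that $\CE$ is closed-valued. Part (iii) follows from Lemma~\ref{lem:family}.
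\end{proof}

\section{Characterization of $\CCE$}\label{app:cce}

In this section, $f$ satisfies strong consequentialism and weak rationality.

\begin{lemma}[Diagonal lifts]\label{lem:diagonal}
Let $p\in\Delta(A)$ and $r\ge1$. There are a finite set $\Omega$, a distribution $\nu\in\Delta(\Omega)$, and maps $X^1,\dots,X^r\colon\Omega\to A$, each with law $p$ under $\nu$, such that
\begin{equation}\label{eq:freq}
\Bigl|\tfrac1r\,\bigl|\{m\colon X^m(\omega)=a\}\bigr|-p(a)\Bigr|\le\tfrac1r\qquad\text{for all }\omega\in\Omega\text{ and }a\in A.
\end{equation}
\end{lemma}
\begin{proof}
Let $X\colon[0,1)\to A$ take each value $a$ on a half-open interval of length $p(a)$. Put $X^m(t)=X(t+m/r\bmod1)$. Let $\Omega$ be the finite partition of $[0,1)$ generated by these maps, and let $\nu$ be Lebesgue measure. An interval of length $p(a)$ contains $\lfloor rp(a)\rfloor$ or $\lceil rp(a)\rceil$ points of any grid with spacing $1/r$.
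\end{proof}

Given these objects, let $B_i$ be the disjoint union of $\Omega$ and $A_i$. Let $q\in\Delta(B)$ give probability $\nu(\omega)$ to the \emph{diagonal profile} $(\omega,\dots,\omega)$. Define $\phi^m\colon B\to A$ by letting $\phi^m_i$ be the identity on $A_i$ and setting $\phi^m_i(\omega)=X^m(\omega)_i$. Then $\phi^m_*q=p$. By strong consequentialism and consistency,
\begin{equation}\label{eq:lift}
p\in f(G)\quad\Longrightarrow\quad q\in f(\bar G),\qquad\text{where}\quad\bar G=\frac1r\sum_{m=1}^rG\circ\phi^m.
\end{equation}
Note that $q$ never recommends an action in $A_i\subseteq B_i$.

\begin{lemma}[Containment in $\CCE$]\label{lem:cceupper}
We have $f\subseteq\CCE$.
\end{lemma}
\begin{proof}
We first establish \eqref{eq:D}. Suppose that $d$ is dominant for $j$ in $G$, $p\in f(G)$, and $p(a)>0$ for some $a$ with $a_j\ne d$. Take $r>1/p(a)$. By \eqref{eq:freq}, each $\omega$ satisfies $X^m(\omega)=a$ for some $m$. So every action in $B_j\setminus\{d\}$ is mapped to an action other than $d$ by some $\phi_j^m$. Hence, $d$ is dominant in $\bar G$. Since $q$ never recommends $d$, \eqref{eq:lift} contradicts weak rationality. Thus, \eqref{eq:D} holds, and Lemma~\ref{lem:plateau} is available.

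Now suppose that $p\in f(G)$ and that, for some $j\in N$ and $d\in A_j$,
\[
\sum_{a\in A}p(a)\bigl(G_j(d,a_{-j})-G_j(a)\bigr)=2\eps>0.
\]
For large $r$, \eqref{eq:freq} gives
\[
\bar G_j(d,\omega,\dots,\omega)-\bar G_j(\omega,\dots,\omega)>\eps\qquad\text{for all }\omega\in\Omega.
\]
Let $H$ vanish at diagonal profiles. At all other profiles, let $H$ pay $-1$ to each $i\ne j$, and let it pay $-\eps$ to $j$ if she plays $d$ and $-L$ otherwise, where $L>\eps+\max\bar G_j-\min\bar G_j$. Every diagonal profile is a strict equilibrium of $H$. So $q\in f(\frac12(\bar G+H))$ by \eqref{eq:lift} and Lemma~\ref{lem:plateau}.

In this game, switching to $d$ from any other action is strictly profitable. At diagonal profiles, this follows from the last display, and at all other profiles, from the choice of $L$. So $d$ is dominant but never recommended, which contradicts weak rationality.
\end{proof}

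\begin{lemma}[Containment of $\CCE$]\label{lem:ccelower}
We have $\CCE\subseteq f^\circ$.
\end{lemma}
\begin{proof}
For a player with at most two actions, the constraints of $\CCE$ and $\CE$ coincide. By Lemma~\ref{lem:cceupper}, \eqref{eq:W} thus holds at all games with at most two actions per player. Proposition~\ref{prop:lower} gives $\NE\subseteq f^\circ$.

Let $p\in\CCE(G)$. By Lemma~\ref{lem:sums}, we may assume that only one player $j$ has nonzero payoffs. Take the diagonal lift with $r=1$, and write $X=X^1$ and $\phi=\phi^1$. It suffices to show that $q\in f^\circ(G\circ\phi)$.

Fix $k\ne j$. For $x\in B_j$, define $h_x\colon B_k\to\R$ by
\[
h_x(\omega)=G_j\bigl(\phi_j(x),X(\omega)_{-j}\bigr)-G_j\bigl(X(\omega)\bigr)\quad\text{for }\omega\in\Omega,
\]
and $h_x=0$ on $A_k$. Let $H^x(b)=\one[b_j=x]h_x(b_k)e_j$. In the game $G\circ\phi-\sum_xH^x$, every action of $j$ pays $G_j(X(\omega))$ against $(\omega,\dots,\omega)$. So all diagonal profiles are pure Nash equilibria of this game, and $f^\circ$ returns $q$ in it.

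It remains to show that $q\in f^\circ(H^x)$ for each $x$. Since $p\in\CCE(G)$, we have $\sum_\omega\nu(\omega)h_x(\omega)\le0$. If $x\in\Omega$, then $h_x(x)=0$, so $(x,\dots,x)$ is a pure Nash equilibrium of $H^x$. By convex-valuedness, it suffices to consider the distribution $q'$ obtained by conditioning $q$ on $b_j\ne x$, provided this event has positive probability. The mean of $h_x$ under $q'_k$ is still nonpositive.

Merge all actions of $j$ other than $x$ into one action $o$, and merge all actions of each player other than $j$ and $k$. This exhibits $H^x$ as a blow-up of $\Gamma^{h_xe_j}$. The image of $q'$ is $\delta_o\otimes q'_k$, which is a Nash equilibrium of that game. Strong consequentialism gives $q'\in f^\circ(H^x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cce}]
Lemmas~\ref{lem:cceupper} and~\ref{lem:ccelower} give $f=\CCE$. Conversely, $\CCE$ is total because it contains $\NE$. Its constraints are linear in $p$ and in $G$, which gives convex-valuedness and consistency. In a blow-up, they depend only on the image of the distribution, which gives strong consequentialism. The constraint for a dominant action forces that action to have probability $1$, which gives weak rationality.
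\end{proof}

\begin{thebibliography}{99}

\bibitem[Aumann(1974)]{Aumann74}
R.~J. Aumann. Subjectivity and correlation in randomized strategies. \emph{Journal of Mathematical Economics}, 1(1):67--96, 1974.

\bibitem[Aumann(1987)]{Aumann87}
R.~J. Aumann. Correlated equilibrium as an expression of Bayesian rationality. \emph{Econometrica}, 55(1):1--18, 1987.

\bibitem[Babichenko(2014)]{Bab14}
Y.~Babichenko. Axiomatic approach to solutions of games. arXiv:1402.5165, 2014.

\bibitem[Brandl(2026)]{Brandl26}
F.~Brandl. Axioms for correlated equilibrium. arXiv:2607.06282, 2026.

\bibitem[Brandl and Brandt(2019)]{BB19}
F.~Brandl and F.~Brandt. Justifying optimal play via consistency. \emph{Theoretical Economics}, 14:1185--1201, 2019.

\bibitem[Brandl and Brandt(2024)]{BB24}
F.~Brandl and F.~Brandt. An axiomatic characterization of Nash equilibrium. \emph{Theoretical Economics}, 19:1473--1504, 2024.

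\bibitem[Brandl and Brandt(2026)]{BB26}
F.~Brandl and F.~Brandt. Consistent probabilistic social choice revisited. arXiv:2606.10998, 2026.

\bibitem[Dhillon and Mertens(1996)]{DM96}
A.~Dhillon and J.-F. Mertens. Perfect correlated equilibria. \emph{Journal of Economic Theory}, 68(2):279--302, 1996.

\bibitem[Moulin and Vial(1978)]{MV78}
H.~Moulin and J.-P. Vial. Strategically zero-sum games: The class of games whose completely mixed equilibria cannot be improved upon. \emph{International Journal of Game Theory}, 7:201--221, 1978.

\bibitem[Myerson(1986)]{Myerson86}
R.~B. Myerson. Acceptable and predominant correlated equilibria. \emph{International Journal of Game Theory}, 15:133--154, 1986.

\end{thebibliography}

\end{document}
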